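\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\gb}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}

\begin{document}
\title{A short proof of the Lascoux--Lassalle identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a partition identity of Lascoux and Lassalle. It
consists in expanding one exponential in two ways, and needs neither
$\lambda$-rings nor symmetric functions. We add an independent bijective proof.
\end{abstract}

\section{Notations}

The subject of this note is an identity conjectured by Lassalle~\cite{La2} in
his work on shifted Jack polynomials, and established by Lascoux and
Lassalle~\cite{LL}.

The two proofs of the full identity known to us~\cite{LL,JZ} go through the
symmetric functions of an auxiliary alphabet. No alphabet is needed. Both sides
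are built from the same polynomials $P_{jk}$, and the identity is a change of
variable in their generating function.

For a partition $\mu$ we write $|\mu|$ for the sum of its parts, $l(\mu)$ for
their number, and $m_i(\mu)$ for the number of parts equal to $i$. We put
\[z_\mu=\prod_{i\ge1} i^{m_i(\mu)}\,m_i(\mu)!\,.\]
The empty partition is allowed. Following~\cite{La1}, let $\gb{\mu}{k}$ count
the sets of $k$ cells of the diagram of $\mu$ which \textit{meet every row}.
Such a set consists of one nonempty subset of each row, so that
\begin{equation}\label{rows}
\sum_{k\ge0}\gb{\mu}{k}w^k=\prod_{i\ge1}\bigl((1+w)^i-1\bigr)^{m_i(\mu)}.
\end{equation}

We write $(z)_k=z(z+1)\cdots(z+k-1)$ and $\binom zk=z(z-1)\cdots(z-k+1)/k!$,
with $\binom zk=0$ for $k<0$. Finally, for a sequence $X=(X_1,X_2,\ldots)$ and
integers $j,k\ge0$, we put
\[X^\mu=\prod_{i\ge1}X_i^{m_i(\mu)},\qquad
P_{jk}(X)=\sum_{|\mu|=j}\gb{\mu}{k}\frac{X^\mu}{z_\mu}.\]
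In particular $P_{00}=1$, and $P_{jk}=0$ for $k>j$.

\section{The result}

We prove Th\'eor\`eme~1 of~\cite{LL} in its full generality.

\begin{theo}[Lascoux--Lassalle]
Let $z,u,X_1,X_2,\ldots$ be independent indeterminates. For all integers
$n,r\ge1$,
\begin{multline*}
\sum_{|\mu|=n}\frac{(-1)^{r-l(\mu)}}{z_\mu}\gb{\mu}{r}
\prod_{i\ge1}\Bigl(z+\sum_{k\ge1}u^k\frac{(i)_k}{k!}X_k\Bigr)^{m_i(\mu)}=\\
\sum_{j\ge0}u^j\binom{n+j-1}{n-r}
\sum_{k=0}^{\min(r,j)}\binom{z-j}{r-k}P_{jk}(X).
\end{multline*}
\end{theo}

The original proof regards the $X_k$ as power sums. It converts $P_{jk}(-X)$ to
monomial symmetric functions by means of two Cauchy formulas, and then expands a
$\lambda$-ring product in that basis. Jouhet and Zeng~\cite{JZ} gave a shorter
proof without $\lambda$-rings. They first evaluate the elementary, complete and
power sum functions on the alphabet $\{x_i/(1-tx_i)\}$, then find the related
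generating functions, and deduce the theorem from these
formulas.\footnote{Our account of~\cite{JZ} follows its abstract and
\cite[Sections~3 and~6]{La3}. The paper~\cite{Z} is cited at second hand.}

The argument closest to ours is Lassalle's proof of~\cite[Theorem~3.1]{La3}, a
two-variable relative of the case $r=n$. He writes two generating functions as
exponentials and compares the exponents, and we use the same idea. That result
does not cover $r<n$. For $r=n$ it gives a formula in terms of $P_{jk}(-X)$,
which is brought to the above form by a further identity,
\cite[Corollaire~5]{JZ}.

Our simplification is to write the exponent as a difference between \textit{two
points}, and to use this single formula for both sides. The second point carries
the index $r$. Changing the signs of the variables just exchanges the two
points, so no conversion identity is required. The whole proof is Section~4.
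Sections~5 and~6 are complements.

\section{Formal series}

All series are formal power series in finitely many variables over a commutative
$\mathbf Q$-algebra. Besides the usual rules for $\exp$ and $\log$, we need only
the binomial theorem. For $w$ without constant term it reads
\[(1+w)^z=\exp\bigl(z\log(1+w)\bigr)=\sum_{i\ge0}\binom zi w^i,\qquad
(1-w)^{-z}=\sum_{i\ge0}\frac{(z)_i}{i!}w^i.\]

\section{Proof of Theorem 1}

\subsection{Preliminaries}

The following is an instance of the classical exponential formula
\cite[Chapter~I, (2.14)]{Ma}.

\begin{lem}
Let $b,w$ be series without constant term, and let $a=b(1+w)$. For any sequence
of series $V=(V_1,V_2,\ldots)$,
\[\exp\sum_{i\ge1}V_i\,\frac{a^i-b^i}{i}=\sum_{j,k\ge0}P_{jk}(V)\,b^jw^k.\]
\end{lem}

\begin{proof}
The left-hand side is
\[\prod_{i\ge1}\sum_{m\ge0}\frac{V_i^m\,b^{im}\bigl((1+w)^i-1\bigr)^m}{i^m\,m!}
=\sum_\mu\frac{V^\mu\,b^{|\mu|}}{z_\mu}
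\prod_{i\ge1}\bigl((1+w)^i-1\bigr)^{m_i(\mu)}.\]
Now apply~\eqref{rows}.
\end{proof}

\subsection{Method}

We work with series in $t,q,u$ over $\mathbf Q[z,X_1,X_2,\ldots]$. Put
\[s=t(1-q),\qquad a=\frac{u}{1-t},\qquad b=\frac{u}{1-s},\qquad
w=\frac{qt}{1-t}.\]
Then $1+w=(1-s)/(1-t)$ and $a=b(1+w)$. We show that each side of Theorem~1 is
the coefficient of $t^nq^r$ in
\[G=(1+w)^z\,\exp\sum_{k\ge1}X_k\,\frac{a^k-b^k}{k}.\]

\subsection{Right-hand side}

By Lemma~1 at the points $a$ and $b=a/(1+w)$,
\begin{equation}\label{right}
G=\sum_{j,k\ge0}P_{jk}(X)\,a^jw^k(1+w)^{z-j}
=\sum_{j,r\ge0}a^jw^r\sum_{k=0}^{\min(r,j)}\binom{z-j}{r-k}P_{jk}(X).
\end{equation}
Since
\[a^jw^r=\frac{u^jq^rt^r}{(1-t)^{j+r}}
=u^jq^r\sum_{n\ge r}\binom{n+j-1}{n-r}t^n,\]
the coefficient of $t^nq^r$ in $G$ is the right-hand side of Theorem~1.

\subsection{Left-hand side}

By the definition of $P_{nr}$, the left-hand side is $(-1)^rP_{nr}(-Y)$, where
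\[Y_i=z+\sum_{k\ge1}u^k\frac{(i)_k}{k!}X_k .\]
For $i,k\ge1$ the number $\frac{(k)_i}{k\cdot i!}=\frac{(i+k-1)!}{i!\,k!}$ is
symmetric in $i$ and $k$. Hence the binomial theorem gives
\begin{equation}\label{sym}
\frac{a^k-b^k}{k}=u^k\sum_{i\ge1}\frac{(k)_i}{k\cdot i!}\,(t^i-s^i)
=\sum_{i\ge1}u^k\frac{(i)_k}{k!}\,\frac{t^i-s^i}{i}.
\end{equation}
Also $\log(1+w)=\sum_{i\ge1}(t^i-s^i)/i$. Substituting both into $G$, and
applying Lemma~1 at the points $s=t(1-q)$ and $t$, we get
\[G=\exp\sum_{i\ge1}(-Y_i)\,\frac{s^i-t^i}{i}
=\sum_{n,r\ge0}P_{nr}(-Y)\,t^n(-q)^r.\]
The coefficient of $t^nq^r$ is $(-1)^rP_{nr}(-Y)$, and Theorem~1 is
proved.\qed

\medskip
\noindent\textit{Remark.} The change of variable announced in Section~1 is
$x\mapsto u/(1-x)$, which sends $t,s$ to $a,b$. Up to sign conventions, the
quantities $w$ and $b/u$ and the binomial expansions of Section~4.3 already occur
in~\cite[Section~5]{LL}. The series behind~\eqref{sym} was used by
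Eisenk\"olbl~\cite{E} for the part of the identity which is linear in $X$.

\section{A bijective proof}

Lascoux and Lassalle asked for a bijective proof. Such proofs are due to Simion
for $X=0$ (see~\cite[p.~461]{La1}) and to Zeng~\cite{Z} for the part linear in
$X$. We know of none for the full identity, and give one here, independent of
Section~4. It uses one involution and one bijection. The reading of
$i\binom{i+k-1}{k-1}$ as a number of structures on a cycle, and the removal and
reinsertion of unmarked elements, both appear in~\cite[Section~3]{JLZ} for a
single distinguished cycle.

For $r>n$ both sides vanish, so let $r\le n$. In Theorem~1, change $z,X$ to
$-z,-X$ and multiply by $(-1)^r$. With $Y$ as above, the left-hand side becomes
$P_{nr}(Y)$. On both sides $X^\nu$ comes with the factor $u^{|\nu|}$. So fix a
partition $\nu$ of $j$, and let $C$ be the coefficient of $u^jX^\nu$ in
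$P_{nr}(Y)$. We must show that
\begin{equation}\label{coef}
z_\nu\,C=\binom{n+j-1}{n-r}N,\quad\text{where}\quad
N=\sum_{k=0}^{r}(-1)^{k-l(\nu)}\gb{\nu}{k}\frac{(z+j)_{r-k}}{(r-k)!}.
\end{equation}
Both sides are polynomials in $z$, so we may take $z$ to be a positive integer.
We consider $z+j$ \textit{boxes}: the $j$ cells of $\nu$, and $z$ \textit{free}
boxes.

\begin{lem}
$N$ is the number of multisets of $r$ boxes which meet every row of $\nu$.
\end{lem}

\begin{proof}
The sum $N$ counts pairs $(M,S)$ with the sign $(-1)^{|S|-l(\nu)}$. Here $S$ is
a set of cells meeting every row, and $M$ is a multiset of $r$ boxes containing
$S$. Call the leftmost cell of $M$ in each row a \textit{leader}. In the first
row where $S$ contains a cell other than the leader, add the leader to $S$ if it
is absent, and remove it otherwise. This involution reverses the sign. It is
defined unless $S$ is the set of leaders. There remains one pair, of sign $+1$,
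for each $M$ meeting every row.
\end{proof}

Among the letters $1,\ldots,n$, call $1,\ldots,r$ \textit{small}. A
\textit{filling} places a word, possibly empty, in each box, using each letter
exactly once. We require that every row of $\nu$ contain a small letter, and that
every nonempty word in a free box begin with a small letter.

\begin{lem}
The number of fillings is $r!\,(n-r)!\,z_\nu\,C$.
\end{lem}

\begin{proof}
There are $n!/z_\mu$ permutations of cycle type $\mu$. For each of them,
$\gb{\mu}{r}$ sets of $r$ letters meet every cycle. All $\binom nr$ sets play the
same role, so
\[r!\,(n-r)!\,P_{nr}(Y)=\sum_\sigma\ \prod_{c\text{ cycle of }\sigma}Y_{|c|},\]
where $\sigma$ runs over the permutations having a small letter in each cycle.

Take the coefficient of $u^jX^\nu$ and multiply by $z_\nu$. This amounts to
assigning distinct cycles of $\sigma$ to the rows of $\nu$, with the following
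weights. An unassigned cycle has weight $z$. A cycle of length $i$ assigned to a
row of length $k$ has weight $k\,(i)_k/k!=i\binom{i+k-1}{k-1}$.

The latter weight counts the ways to choose a starting letter in the cycle and to
cut the resulting word into $k$ consecutive words, possibly empty. Put these
words, in order, in the cells of the row. The weight $z$ counts the ways to send
a cycle to a free box. In each free box, write every cycle starting from its
least letter, and concatenate the cycles in decreasing order of these letters.
(This is Foata's fundamental transformation; see~\cite[Section~1.3]{St}.)

We obtain a filling, and each filling arises exactly once. Indeed the words of a
row give back its cycle, the starting letter and the cuts. Cutting the word of a
free box before each left-to-right minimum gives back its cycles. These minima
are all small exactly when the first letter is small.
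\end{proof}

Now count the fillings directly. By Lemma~2 the small letters can be placed in
$r!\,N$ ways. Insert the letters $r+1,\ldots,n$ in turn. When $m$ letters are in
place, the next goes either just after one of them, or at the start of one of the
$j$ cells of $\nu$. This gives $m+j$ choices. So the number of fillings is
\[r!\,N\,(r+j)_{n-r}=r!\,(n-r)!\,\binom{n+j-1}{n-r}N.\]
Comparison with Lemma~3 gives~\eqref{coef}.\qed

\section{Application}

The expansion which motivated the identity, \cite[Th\'eor\`eme~4]{LL}, follows
from Lemma~1 alone. Let $\alpha>0$ and let $\lambda$ be a partition. Let $c$ run
over the numbers $j-1-(i-1)/\alpha$, one for each cell $(i,j)$ of $\lambda$. Put
\[(y)_\lambda=\prod_c(y+c),\qquad d_k=\sum_c c^k,\qquad
F_{jk}(\lambda)=P_{jk}(d_1,d_2,\ldots).\]

\begin{theo}[Lascoux--Lassalle]
As series in $1/y$ over $\mathbf R[x]$,
\[\frac{(y-x)_\lambda}{(y)_\lambda}=\sum_{i,j\ge0}(-1)^{i+j}\frac{x^i}{y^{i+j}}
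\sum_{k=0}^{\min(i,j)}\binom{|\lambda|-j}{i-k}F_{jk}(\lambda).\]
\end{theo}

\begin{proof}
Take $a=-1/y$, $w=-x/y$ and $b=a/(1+w)=-1/(y-x)$. Then
\[\frac{(y-x)_\lambda}{(y)_\lambda}=(1+w)^{|\lambda|}\prod_c\frac{1-bc}{1-ac}
=(1+w)^{|\lambda|}\exp\sum_{k\ge1}d_k\,\frac{a^k-b^k}{k}.\]
The expansion~\eqref{right} used only Lemma~1 and the relation $a=b(1+w)$. With
$z=|\lambda|$ and $X_k=d_k$ it gives the statement.
\end{proof}

\begin{thebibliography}{99}

\bibitem{E} T. Eisenk\"olbl, \textit{Proof of a partition identity conjectured by
Lassalle}, arXiv:math/9903019.

\bibitem{JLZ} F. Jouhet, B. Lass, J. Zeng, \textit{Sur une g\'en\'eralisation des
coefficients binomiaux}, Electron. J. Combin. \textbf{11} (2004), R47.

\bibitem{JZ} F. Jouhet, J. Zeng, \textit{G\'en\'eralisation de formules de type
Waring}, S\'em. Lothar. Combin. \textbf{44} (2000), B44g; arXiv:math/0004055.

\bibitem{LL} A. Lascoux, M. Lassalle, \textit{Une identit\'e remarquable en
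th\'eorie des partitions}, Math. Ann. \textbf{318} (2000), 299--313;
arXiv:math/0001082, whose numbering we follow.

\bibitem{La1} M. Lassalle, \textit{Quelques conjectures combinatoires relatives
\`a la formule classique de Chu-Vandermonde}, Adv. in Appl. Math. \textbf{21}
(1998), 457--472.

\bibitem{La2} M. Lassalle, \textit{Une identit\'e en th\'eorie des partitions},
J. Combin. Theory Ser. A \textbf{89} (2000), 270--288.

\bibitem{La3} M. Lassalle, \textit{Jack polynomials and some identities for
partitions}, Trans. Amer. Math. Soc. \textbf{356} (2004), 3455--3476.

\bibitem{Ma} I. G. Macdonald, \textit{Symmetric functions and Hall polynomials},
second edition, Clarendon Press, Oxford, 1995.

\bibitem{St} R. P. Stanley, \textit{Enumerative combinatorics}, Vol.~1, second
edition, Cambridge University Press, 2012.

\bibitem{Z} J. Zeng, \textit{A bijective proof of Lassalle's partition identity},
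J. Combin. Theory Ser. A \textbf{89} (2000), 289--290.

\end{thebibliography}

\end{document}
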